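\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\title{Large induced matchings in random graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large is the largest induced matching in the binomial random graph $G(n,p)$? Cooley, Dragani\'c, Kang and Sudakov showed that it has approximately $\log_q(np)$ edges, where $q=\frac1{1-p}$, provided that $C/n\le p\le 0.99$ for a large constant $C$. Their proof, and the shorter one of Dragani\'c, Glock and Krivelevich, combine a second moment estimate with Talagrand's inequality. We give a short proof which needs no concentration inequality and treats the whole range of $p$ at once. The only probabilistic tools are the union bound and the inequality $\EE[Y]^2\le\EE[Y^2]$.
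\end{abstract}

\section{Introduction}

Write $G(n,p)$ for the random graph on $[n]=\{1,\dots,n\}$ in which pairs of vertices are joined independently with probability $p$, and put $q=1/(1-p)$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. The study of large induced subgraphs of $G(n,p)$ began with independent sets. For constant $p$, Bollob\'as and Erd\H{o}s~\cite{BE} and Matula~\cite{Mat} found that the independence number is about $2\log_q(np)$. In sparse random graphs the number of large independent sets fluctuates too much for a direct application of Chebyshev's inequality. Frieze~\cite{Fr} overcame this by first showing that a large independent set exists with a probability which is not too small, and then amplifying that probability with a concentration inequality.

Induced matchings have a similar history. The case of constant $p$ was treated by El Maftouhi and M\'arquez Gordones~\cite{EM} and by Clark~\cite{Cl}. Cooley, Dragani\'c, Kang and Sudakov~\cite{CDKS} then reached the sparse regime with the following theorem.

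\begin{thm}\label{main}
For every $\eps_0>0$ there is a constant $C=C(\eps_0)>0$ with the following property. If $C/n\le p\le 0.99$ and $q=1/(1-p)$, then whp the maximum number of edges in an induced matching of $G(n,p)$ lies between $(1-\eps_0)\log_q(np)$ and $(1+\eps_0)\log_q(np)$.
\end{thm}

The proof in~\cite{CDKS} follows Frieze's scheme, with a long second moment calculation and Talagrand's inequality, and it handles larger $p$ separately. The simplest earlier proof that we know of is due to Dragani\'c, Glock and Krivelevich~\cite{DGK}, who also extended the theorem to disjoint copies of any fixed tree. They shortened the calculation considerably by counting labelled copies. Their argument still estimates small and large overlaps separately, distinguishes sparse from dense graphs, and relies on Talagrand's inequality in the sparse case.

In this note we prove Theorem~\ref{main} from first principles and without these case distinctions. Instead of counting all induced matchings of a given size, we count those whose deletion leaves no large induced matching. If the theorem failed, such matchings would make up a substantial part of the first moment. But any two of them overlap heavily, and a crude estimate shows that heavily overlapping pairs are too rare for this to happen.

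The idea of planting one structure and examining only the part of the second moment that comes from large overlaps is taken from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. That proof in turn draws on~\cite{ALWZ,FKNP} and on the planting trick of Achlioptas and Coja-Oghlan~\cite{AC}. Our contribution is the deletion argument of Lemma~\ref{lem:deletion}, which adapts this idea to induced subgraphs and replaces the concentration step, together with the short estimate that then completes the proof. A different vertex deletion argument was recently used by Akhmejanova and Kozhevnikov~\cite{AK} to prove two-point concentration results for constant $p$.

\section{The largest induced matching: proof of Theorem~\ref{main}}

Let $G\sim G(n,p)$, and for a graph $H$ let $\M(H)$ be the maximum number of edges in an induced matching of $H$. An \emph{$r$-matching} is a set $M$ of $r$ disjoint pairs from $[n]$, and $V(M)$ is the set of its $2r$ vertices. Let $A_M$ be the event that $M$ is \emph{induced}, that is, the edges of $G[V(M)]$ are exactly the pairs in $M$. This event prescribes $r$ edges and $\binom{2r}{2}-r=2r(r-1)$ non-edges. Its probability $\pi_r$ and the expected number $\mu_r$ of induced $r$-matchings are therefore
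\begin{equation}\label{eq:mu}
\pi_r=p^rq^{-2r(r-1)},\qquad \mu_r=\frac{n(n-1)\cdots(n-2r+1)}{2^r\,r!}\,\pi_r .
\end{equation}

We may assume that $\eps_0<1$ and that $n$ is large. Set
\[
\eps=\eps_0/2,\qquad c=np,\qquad L=\log_q c,\qquad k=\lfloor(1-\eps)L\rfloor,\qquad \lambda=32^{1/\eps},
\]
and choose $C=C(\eps_0)$ so that every $c\ge C$ satisfies
\begin{equation}\label{eq:C}
\ln c\ge 14\qquad\text{and}\qquad 3c^{-\eps}\ln c\le\frac1{2\lambda}.
\end{equation}
Since $p\le\ln q\le 5p$ for $p\le0.99$, we have
\begin{equation}\label{eq:L}
\tfrac15\ln c\le pL\le\ln c .
\end{equation}
In particular $k\le n(\ln c)/c\le n/4$. Also $L\ge n(\ln c)/(5c)\ge\frac15\ln n$, because $(\ln x)/x$ decreases on $[e,n]$. Thus $L$ and $k$ tend to infinity with $n$.

For $k$-matchings $M$ and $M'$, let $j(M,M')$ be the number of pairs of $M'$ which meet $V(M)$. Let $Z$ count the ordered pairs $(M,M')$ of induced $k$-matchings in $G$, not necessarily distinct, with $j(M,M')>\eps k$. The lower bound in the theorem comes from two lemmas. The first, proved in Section~\ref{sec:deletion}, controls the lower tail of $\M(G)$ in terms of $Z$.

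\begin{lem}\label{lem:deletion}
$\pr\big(\M(G)<(1-\eps)k\big)^2\le \EE[Z]/\mu_k^2$.
\end{lem}

The second, proved in Section~\ref{sec:overlap}, says that heavy overlaps are rare.

\begin{lem}\label{lem:overlap}
$\EE[Z]\le 4^{-k}\mu_k^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is the usual first moment argument. Let $r=\lceil L\rceil+1$, so that $q^{2(r-1)}\ge c^2$. Using \eqref{eq:mu} and $r!\ge(r/e)^r$, and then \eqref{eq:L} and \eqref{eq:C}, we get
\[
\pr\big(\M(G)\ge r\big)\le\mu_r\le\left(\frac{en^2p}{2rc^2}\right)^{r}=\left(\frac{e}{2rp}\right)^{r}\le\left(\frac{5e}{2\ln c}\right)^{r}\le 2^{-r}.
\]
Hence whp $\M(G)\le\lceil L\rceil\le(1+\eps_0)L$.

For the lower bound, the two lemmas give $\pr\big(\M(G)<(1-\eps)k\big)\le2^{-k}$. Hence whp
\[
\M(G)\ge(1-\eps)k\ge(1-\eps)^2L-1\ge(1-\eps_0)L,
\]
where the last step holds as soon as $\eps^2L\ge1$.
\end{proof}

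\section{Deleting a matching: proof of Lemma~\ref{lem:deletion}}\label{sec:deletion}

\begin{proof}[Proof of Lemma~\ref{lem:deletion}]
Let $\rho=\pr\big(\M(G)<(1-\eps)k\big)$. Call a $k$-matching $M$, induced or not, \emph{blocking} if
\[
\M\big(G-V(M)\big)<(1-\eps)k .
\]
Let $Y$ be the number of $k$-matchings which are both induced and blocking.

Deleting vertices cannot increase $\M$, so each fixed $M$ is blocking with probability at least $\rho$. This event depends only on the pairs disjoint from $V(M)$, so it is independent of $A_M$. Therefore $\EE[Y]\ge\rho\mu_k$.

Now suppose that $M$ is blocking and that $M'$ is an induced $k$-matching. The $k-j(M,M')$ pairs of $M'$ which avoid $V(M)$ form an induced matching in $G-V(M)$, and so $j(M,M')>\eps k$. In particular, every ordered pair of matchings counted by $Y$ is counted by $Z$, which means that $Y^2\le Z$. Altogether,
\[
\rho^2\mu_k^2\le\EE[Y]^2\le\EE[Y^2]\le\EE[Z].\qedhere
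\]
\end{proof}

\section{Counting heavy overlaps: proof of Lemma~\ref{lem:overlap}}\label{sec:overlap}

Fix a $k$-matching $M$. As in~\cite{CDKS}, we classify the pairs $f\in\binom{[n]}2$ by how they meet $M$. We give them the weights
\[
w(f)=
\begin{cases}
1&\text{if } f\cap V(M)=\emptyset,\\
q^k&\text{if } |f\cap V(M)|=1,\\
q^{2k}/p&\text{if } f\in M,\\
0&\text{otherwise.}
\end{cases}
\]
These weights bound the effect of conditioning on $A_M$, one pair at a time.

\begin{claim}\label{claim:product}
Every $k$-matching $M'$ satisfies $\pr(A_{M'}\mid A_M)\le\pi_k\prod_{f\in M'}w(f)$.
\end{claim}

\begin{proof}
We may assume that $A_M$ and $A_{M'}$ can occur together. Then every pair of $M'$ inside $V(M)$ belongs to $M$, so $M'$ has no pair of weight $0$. Writing $t=|V(M)\cap V(M')|$ and $\ell=|M\cap M'|$, we thus have $\prod_{f\in M'}w(f)=p^{-\ell}q^{kt}$. Among the requirements of $A_{M'}$, the event $A_M$ guarantees $\ell$ edges and $\binom t2-\ell$ non-edges, and it is independent of the rest. Since $t\le2k$, we have $\binom t2\le kt$, and so
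\[
\pr(A_{M'}\mid A_M)=\pi_k\,p^{-\ell}q^{\binom t2-\ell}\le\pi_k\,p^{-\ell}q^{kt}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $W$ be the total weight of the pairs which meet $V(M)$. We have $q^k\le c^{1-\eps}$ by the choice of $k$, and $kp\le\ln c$ by \eqref{eq:L}. With \eqref{eq:C}, this gives
\[
W\le 2kn\,q^k+\frac{kq^{2k}}p=n^2\,kp\left(\frac{2q^k}{c}+\frac{q^{2k}}{c^2}\right)\le 3n^2c^{-\eps}\ln c\le\frac{n^2}{2\lambda}.
\]
As in the proof of Chernoff's bound, multiply the weight of each of these pairs by $\lambda$. The new weights of all pairs sum to at most $n^2/2+\lambda W\le n^2$. When the $k$th power of that sum is expanded, each $k$-matching appears $k!$ times. Hence
\[
\sum_{M'}\lambda^{j(M,M')}\prod_{f\in M'}w(f)\le\frac{n^{2k}}{k!}.
\]
If $j(M,M')>\eps k$, then $\lambda^{j(M,M')}\ge 32^k$. So Claim~\ref{claim:product} yields
\[
\sum_{M':\,j(M,M')>\eps k}\pr(A_{M'}\mid A_M)\le 32^{-k}\,\frac{n^{2k}}{k!}\,\pi_k\le4^{-k}\mu_k ,
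\]
where the last step holds because \eqref{eq:mu} and $n-2k\ge n/2$ give $\mu_k\ge8^{-k}n^{2k}\pi_k/k!$. Multiplying by $\pr(A_M)$ and summing over $M$, we obtain $\EE[Z]\le4^{-k}\mu_k^2$.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem:deletion} applies equally to independent sets, with vertices in place of pairs. Take $m=\lfloor2(1-\eps)L\rfloor$. A uniformly random $m$-set meets a fixed one in exactly $t$ vertices with probability at most $\binom mt(m/n)^t$. Since $mq^{m/2}/n\le 2c^{-\eps}\ln c\le1/\lambda$, the independence number $\alpha(G)$ satisfies
\[
\pr\big(\alpha(G)<(1-\eps)m\big)^2\le\sum_{t>\eps m}\binom mt\Big(\frac mn\Big)^tq^{\binom t2}\le 2^m\lambda^{-\eps m}=16^{-m}.
\]
This recovers the leading term of Frieze's lower bound~\cite{Fr}, again without a concentration inequality.

The deletion step discards a small part of the structure being sought. This is harmless for matchings, but it would disconnect a tree. The method therefore does not by itself settle the conjecture made in~\cite{CDKS}, that for $C/n<p<0.99$ with $C$ large, any prescribed tree of bounded degree on $(2-\eps)\log_q(np)$ vertices is whp an induced subgraph of $G(n,p)$.

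\end{document}
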